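\documentclass[oneside,english]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[The Fukaya--Yamaguchi conjecture and small strata]{The Fukaya--Yamaguchi conjecture for manifolds with a stratum of dimension at most four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fukaya and Yamaguchi conjectured that the fundamental group of a nonnegatively curved $n$-manifold has an Abelian subgroup of index bounded in terms of $n$. We prove this in every dimension for closed manifolds whose universal cover, divided by its connected isometry group, has a stratum of dimension at most four. This includes all manifolds of cohomogeneity at most four. We also bound the Jordan constant of the isometry group in terms of the dimension for nonnegatively curved closed manifolds of cohomogeneity at most four, and for positively curved closed manifolds which have even dimension or a nonzero Killing field.
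\end{abstract}

\maketitle

\section{Introduction}

Manifolds are connected and without boundary unless stated otherwise, and curvature means sectional curvature.

\begin{defn}
A group is \emph{$C$-Abelian} if it has an Abelian subgroup of index at most $C$.

Let $M$ be a complete Riemannian manifold, and let $K$ be the identity component of $\Isom(M)$. For $x\in M$ let $\nu_x$ be the normal space of the orbit $Kx$, and let $K_x^0$ be the identity component of the isotropy group. The \emph{cohomogeneity} of $M$ is $\min_x\dim\nu_x$. We put
\[
s(M)=\min_{x\in M}\ \dim\,(\nu_x)^{K_x^0}.
\]
This is the least dimension of a stratum of $M/K$, when orbits are sorted by their connected isotropy groups.
\end{defn}

\begin{thm}\label{main}
For every $n$ there is a constant $C(n)$ with the following property. If $M$ is a closed $n$-manifold of nonnegative curvature whose universal cover satisfies $s(\widetilde M)\leq4$, then $\pi_1(M)$ is $C(n)$-Abelian.
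\end{thm}

\begin{thm}\label{isom}
For every $n$ there is a constant $J(n)$ such that every finite group of isometries of a closed $n$-manifold $M$ is $J(n)$-Abelian in each of the following cases.
\begin{itemize}
\item[(a)] $M$ has nonnegative curvature and $\widetilde M$ has cohomogeneity at most four.
\item[(b)] $M$ has positive curvature and $n$ is even.
\item[(c)] $M$ has positive curvature, $n\geq3$ is odd, and $\widetilde M$ has a nonzero Killing field.
\end{itemize}
In case (b) every finite group of isometries also has an orbit of at most $J(n)$ points.
\end{thm}

\begin{rem}\label{mono}
The space $(\nu_x)^{K_x^0}$ consists of the vectors which are orthogonal to all Killing fields and are annihilated by $\nabla V$ for all Killing fields $V$ vanishing at $x$. It can only shrink when more Killing fields are admitted. Hence $s(\widetilde M)\leq s(M)$, and the hypothesis of Theorem \ref{main} may be checked with any compact connected group acting isometrically on $M$. It holds if $\widetilde M$ has cohomogeneity at most four, and if $\widetilde M$ has cohomogeneity five and a singular orbit. It puts no bound on the cohomogeneity itself.
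\end{rem}

We recall what is known. By the work of J. Cheeger and D. Gromoll, the fundamental group of a nonnegatively curved manifold is virtually Abelian (\cite{CG72}). K. Fukaya and T. Yamaguchi conjectured that the index can be bounded in terms of the dimension (\cite{FY92}). V. Kapovitch, A. Petrunin and W. Tuschmann found a \emph{nilpotent} subgroup of bounded index (\cite{KPT10}), and V. Kapovitch and B. Wilking extended this to lower Ricci curvature bounds (\cite{KW11}). What is left is to rule out groups of Heisenberg type. These do occur in neighbouring problems. They act smoothly on $T^2\times S^2$, as B. Csik\'os, L. Pyber and E. Szab\'o observed (\cite{CPS14}), and E. Bru\`e, A. Naber and D. Semola used them to disprove the analogue of the conjecture for closed manifolds of positive Ricci curvature (\cite{BNSb}). The last three authors proved the conjecture itself in dimensions up to four (\cite{BNSa}).

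In higher dimensions there are results under symmetry assumptions. X. Rong studied the fundamental groups of positively curved manifolds with torus actions (\cite{Ro99}, \cite{Ro05}). The closest work is that of M. Wiemeler (\cite{Wi26}). He proves the conjecture for manifolds with a torus action, not necessarily isometric, which has a stratum of dimension at most one. For isometric torus actions he considers a minimal stratum along which the isotropy group is constant. He obtains the conjecture if this stratum has dimension at most three, and a two-step nilpotent subgroup of bounded index if it has dimension four.

Theorem \ref{main} contains the closed case of \cite{BNSa}, and it goes beyond Wiemeler's theorem on isometric actions in four ways. It gives an Abelian subgroup in the four dimensional case. The group need not be a torus. There is no condition on the isotropy groups. The symmetry is needed only on the universal cover. \emph{We do not prove the conjecture for manifolds with $s(\widetilde M)\geq5$.}

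Theorem \ref{isom} should be compared with the theorem of I. Mundet i Riera that diffeomorphism groups of homology spheres and of closed manifolds with nonzero Euler characteristic are Jordan (\cite{MR19}). The same two cases appear below, for the orbit space in place of the manifold. In case (b) the Euler characteristic is positive according to the Hopf conjecture, which we do not assume.

Here is the plan of the proof. Write $\widetilde M=\R^k\times N$ with $N$ compact, and let $K=\Isom(N)^0$. Since our groups are nilpotent up to bounded index, it is enough to bound the order of a commutator $c=[a,b]$ which commutes with $a$ and $b$. After taking bounded powers, we may replace $a$ and $b$ by isometries of $N$ which centralize $K$. We then look at the map $N\to N/K$. If $a$ preserves one of its fibres, then a bounded power of $b$ permutes the weights of a faithful isotropy representation, and this bounds the order of $c$. If the base has dimension at most four, then either its Euler characteristic is positive or it is a homology sphere. In both cases a suitable word in $a$ and $b$ preserves a fibre. This gives Theorem \ref{isom}(a). For Theorem \ref{main} we apply that result to the totally geodesic submanifold which lies over a small stratum.

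Section \ref{P} lists the results that we quote. Section \ref{A} contains the geometric part: the count of isotropy groups, the weight argument, and three sources of invariant orbits. Section \ref{G} contains the group theoretic reductions. The theorems are proved in Section \ref{PMT}.

Throughout, constants depending on $n$ are chosen so that they work in all dimensions up to $n$.

\section{Preliminaries}\label{P}

\subsection{Heisenberg pairs}

\begin{defn}
Two elements $a,b$ of a group form a \emph{Heisenberg pair} if their commutator $c=[a,b]=aba^{-1}b^{-1}$ commutes with both of them.
\end{defn}

For such a pair and all integers $i,j$ we have
\begin{equation}\label{id}
[a^i,b^j]=c^{ij},\qquad (ba)^i=b^ia^ic^{i(i-1)/2}.
\end{equation}
If $a$ and $b$ have finite order, then they generate a finite nilpotent group. We will often use that a subgroup of index at most $J$ contains the $J!$-th power of every element.

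\subsection{Nonnegative curvature}

\begin{thm}[\cite{CG72}]\label{split}
The universal cover of a closed nonnegatively curved manifold is isometric to $\R^k\times N$, where $N$ is closed and simply connected. Its isometry group is $\Isom(\R^k)\times\Isom(N)$.
\end{thm}

\begin{prop}\label{marg}
For every $n$ there are constants $I(n)$ and $r(n)$ with the following property. Let $\R^k\times N$ be as in Theorem \ref{split}, of dimension $n$, and let $\Gamma$ be a discrete cocompact group of its isometries. Then $\Gamma$ has a subgroup $\Gamma_1$ of index at most $I(n)$ such that
\begin{itemize}
\item $\Gamma_1$ is nilpotent of class at most $r(n)$, and each of its subgroups is generated by $r(n)$ elements;
\item $[\Gamma_1,\Gamma_1]$ is a finite subgroup of $\{1\}\times\Isom(N)$.
\end{itemize}
\end{prop}

\begin{proof}
Passing to a subgroup of index at most two, we may assume that $\Gamma$ preserves the orientation. It acts freely on the oriented orthonormal frame bundle $F$, which is connected. So $F/\Gamma$ is a closed manifold of dimension $r=n(n+1)/2$, and $\Gamma$ is a quotient of its fundamental group.

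The group $\SO(n)$ acts isometrically on $F/\Gamma$ with nonnegatively curved orbit space. A closed manifold with an isometric action of a compact connected group whose orbit space is nonnegatively curved admits metrics of almost nonnegative curvature (Theorem B of \cite{SW15}; for bundles see \cite{FY92}). By Theorem 1 of \cite{KW11}, the fundamental group of such an $r$-manifold has a subgroup, of index bounded in terms of $r$, with a central series of at most $r$ cyclic factors. This property passes to quotients and subgroups, and gives the first claim.

Since $\Isom(N)$ is compact, the projection $\Gamma\to\Isom(\R^k)$ has finite kernel and its image is a crystallographic group. By Bieberbach's theorems, a subgroup of bounded index acts on $\R^k$ by translations. This gives the second claim.
\end{proof}

\subsection{Orbit spaces}

If a compact group $L$ acts isometrically on a closed nonnegatively curved manifold $N$, then $N/L$ is an Alexandrov space of nonnegative curvature. We need three facts about such spaces. For the notion of an extremal subset see \cite{PP93}. The whole space counts as extremal, and the connected components of an extremal subset are extremal.

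\begin{thm}[G. Perelman and A. Petrunin, Section 4 of \cite{PP93}]\label{ext}
For every closed subgroup $H\leq L$, the image of the fixed point set $N^H$ is an extremal subset of $N/L$.
\end{thm}

\begin{thm}[T. Fujioka, \cite{Fu18}]\label{fuj}
There is a constant $E=E(n)$ such that a compact Alexandrov space of nonnegative curvature and dimension at most $n$ has at most $E$ extremal subsets, and each of them has total rational Betti number at most $E$.
\end{thm}

\begin{thm}[G. Perelman, \cite{Pe91}]\label{soul}
Every point of an Alexandrov space has a neighbourhood homeomorphic to the cone over its space of directions. A compact nonnegatively curved Alexandrov space with nonempty boundary deformation retracts onto a convex subset of smaller dimension which has no boundary.
\end{thm}

\subsection{Smith theory}

By a \emph{mod $p$ sphere} we mean a nonempty compact metric space of finite dimension which has the \v{C}ech cohomology of a sphere with coefficients in $\Z/p$.

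\begin{thm}[P. A. Smith, see Sections III.7 and III.8 of \cite{Br72}]\label{smith}
The fixed point set of a finite $p$-group acting on a mod $p$ sphere is empty or a mod $p$ sphere. A finite Abelian $p$-group which acts freely on a mod $p$ sphere is cyclic.
\end{thm}

\section{Isometric group actions on nonnegatively curved manifolds}\label{A}

In this section $N$ is a closed manifold of nonnegative curvature and dimension at most $n$. We write $K=\Isom(N)^0$, and $Z$ denotes the centralizer of $K$ in $\Isom(N)$.

\subsection{Isometries which preserve an orbit}

The first lemma is a Riemannian counterpart of the bound on the number of stabilizers in \cite{CMPS21}.

\begin{lem}\label{count}
Let $L\leq\Isom(N)$ be a closed subgroup. Then $N^L$ has at most $E$ components. If $L$ is Abelian, then its action has at most $E$ different isotropy groups.
\end{lem}

\begin{proof}
The set $N^L$ embeds into $N/L$, and the image of each component is extremal by Theorem \ref{ext}. So the first claim follows from Theorem \ref{fuj}.

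Let $L$ be Abelian. For an isotropy group $H$ the set $N^H$ is $L$-invariant, so it is determined by its image in $N/L$, which is extremal. In turn $H$ is the pointwise stabilizer of $N^H$. We apply Theorem \ref{fuj} again.
\end{proof}

In the next proof we make an Abelian normal subgroup central by fixing its weights. This technique is used for semilinear groups in Section 4 of \cite{Gu19}.

\begin{prop}\label{fix}
There is a positive integer $B=B(n)$ such that if $(a,b)$ is a Heisenberg pair in $\Isom(N)$ and $a$ has a fixed point, then $[a,b]^B=1$.
\end{prop}

\begin{proof}
Put $c=[a,b]$, and let $A$ be the closure of $\langle a,c\rangle$. It is a compact Abelian group. It is normalized by $b$, since $bab^{-1}=c^{-1}a$ and $bcb^{-1}=c$.

Let $x$ be a fixed point of $a$, let $H=A_x$, and let $F$ be the component of $N^H$ through $x$. Note that $a\in H$. The isometry $b$ permutes the pairs formed by an isotropy group of $A$ and a component of its fixed point set. By Lemma \ref{count} there are at most $E^2$ such pairs. Hence $b_1=b^{(E^2)!}$ normalizes $H$ and preserves $F$.

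Let $\Lambda$ be the set of characters of $H$ which occur in $T_yN\otimes\mathbb{C}$, where $y\in F$. It does not depend on $y$, because $F$ is connected. It has at most $n$ elements. It separates the elements of $H$, because an isometry fixing $y$ is determined by its differential at $y$. The differential of $b_1$ maps $T_xN$ onto $T_{b_1x}N$, so conjugation by $b_1$ permutes $\Lambda$.

Therefore conjugation by $b_1^{n!}$ fixes every element of $\Lambda$, and so $b_1^{n!}$ centralizes $H$. With $B=(E^2)!\,n!$ we get $c^B=[a,b^B]=1$.
\end{proof}

\begin{prop}\label{orb}
If $(a,b)$ is a Heisenberg pair in $Z$ and $a$ has a fixed point in $N/K$, then $[a,b]^B=1$.
\end{prop}

\begin{proof}
There is an element $t\in K$ such that $ta$ has a fixed point in $N$. As $t$ commutes with $a$ and $b$, the pair $(ta,b)$ is a Heisenberg pair with the same commutator. Apply Proposition \ref{fix}.
\end{proof}

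\subsection{Orbit spaces of dimension at most four}

\begin{lem}\label{top}
Assume that $N$ is simply connected and that $X=N/K$ has dimension at most four. Then either $\chi(X)>0$, or $X$ has the integral homology of $S^3$.
\end{lem}

\begin{proof}
Since $K$ is connected, $X$ is simply connected.

Suppose first that $X$ has nonempty boundary or that $\dim X\leq3$. By Theorem \ref{soul}, $X$ is homotopy equivalent to a compact Alexandrov space $\Sigma$ without boundary of dimension at most three. If $\dim\Sigma\leq2$, then $\chi(\Sigma)=1+b_2(\Sigma)>0$. If $\dim\Sigma=3$, then every space of directions of $\Sigma$ is homeomorphic to $S^2$ or $\R P^2$. So $\Sigma$ is a manifold away from finitely many cones over $\R P^2$, say $l$ of them. Removing these open cones does not change the Euler characteristic, and it leaves a compact $3$-manifold whose boundary has Euler characteristic $l$. Thus $\chi(\Sigma)=l/2$. If $l=0$, then $\Sigma$ is a closed simply connected $3$-manifold, hence a homology sphere.

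Suppose now that $\dim X=4$ and that $X$ has no boundary. We show that $b_3(X)=0$, which implies $\chi(X)>0$.

Let $x$ lie on a singular orbit, that is, an orbit of less than maximal dimension. Split the slice representation as $\nu_x=(\nu_x)^{K_x}\oplus V$. The group $K_x^0$ acts nontrivially on $V$, so $\dim V\geq2$. The orbit type stratum of $x$ has codimension $\dim V$ in $N$, and its image has codimension $\dim V/K_x$ in $X$.

We claim that $\dim V/K_x\geq3$. Otherwise the quotient $S(V)/K_x^0$ of the unit sphere has dimension at most one. It is a point if $\dim V=2$, and it is simply connected if $\dim V\geq3$. So it is a point or an interval, and the same holds for its finite quotient $S(V)/K_x$. Then $X$ has boundary by the slice theorem, a contradiction.

Let $N_0$ be the union of the orbits of maximal dimension, and put $X_0=N_0/K$. By the claim, $N\setminus N_0$ is a finite union of submanifolds of codimension at least three, and $\dim(X\setminus X_0)\leq1$. So $N_0$ and $X_0$ are simply connected. The normal bundle of the orbits over $N_0$ is therefore orientable, and the connected group $K$ preserves its orientation. Hence $X_0$ is an oriented $4$-orbifold, and Poincar\'e duality gives $H^3_c(X_0;\Q)\cong H_1(X_0;\Q)=0$. In the exact sequence
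\[
H^3_c(X_0;\Q)\to H^3(X;\Q)\to H^3(X\setminus X_0;\Q)
\]
both outer groups vanish.
\end{proof}

\begin{lem}\label{sph}
Let $G$ be a finite $p$-group generated by a Heisenberg pair with commutator $c$, and let $G$ act on a mod $p$ sphere $X$. Then there are $g,h\in G$ such that $g$ has a fixed point in $X$ and $[g,h]=c^{\pm2}$.
\end{lem}

\begin{proof}
Let $(a,b)$ be the pair. Choose a normal subgroup $D$ of $G$ which is maximal subject to $Y=X^D\neq\emptyset$. By Theorem \ref{smith}, $Y$ is a mod $p$ sphere. The group $\overline G=G/D$ acts on it, and the centre of $\overline G$ acts freely by the maximality of $D$. So this centre is a cyclic $p$-group.

We compute in $\overline G$. Let $e$ be the order of $c$ there. By \eqref{id} the elements $a^e$ and $b^e$ are central, so one of them is a power of the other. After exchanging $a$ and $b$ if necessary, $b^e=a^{je}$ for some $j$. Put $u=ba^{-j}$. Then \eqref{id} gives $u^{2e}=1$.

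The Abelian group $A=\langle u,c\rangle\leq\overline G$ has exponent dividing $2e$. Choose $H\leq A$ maximal subject to $Y^H\neq\emptyset$. Then $A/H$ acts freely on the mod $p$ sphere $Y^H$, so it is cyclic of order dividing $2e$. The image of $c$ in $A/H$ has order $e$, because the centre of $\overline G$ acts freely on $Y$. So this image generates a subgroup of index at most two, and $u^2c^l\in H$ for some $l$.

Thus the element $g=(ba^{-j})^2c^l$ of $G$ fixes a point of $Y$. In $G$ we have $[g,a]=c^{\pm2}$.
\end{proof}

\subsection{Positive curvature}

A. Weinstein proved that an orientation preserving isometry of a closed, oriented, positively curved manifold of even dimension has a fixed point (\cite{We68}). In odd dimensions we use the following Synge type lemma, which goes back to X. Rong (\cite{Ro05}). We include a proof of the form that we need.

\begin{lem}\label{synge}
Let $N$ be oriented and positively curved, of odd dimension at least three. Let $T\leq\Isom(N)$ be a circle, and let $a$ be an orientation preserving isometry which commutes with $T$. Then $ta$ has a fixed point for some $t\in T$.
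\end{lem}

\begin{proof}
Let $\ell$ be the minimum of $d(x,tax)$ over $(x,t)\in N\times T$, and suppose that $\ell>0$. Take a minimizing pair $(x,t)$ and put $g=ta$. Extend a shortest segment from $x$ to $gx$ to a unit speed geodesic $\gamma\colon\R\to N$. The segment and its image under $g$ meet without a corner, for otherwise $g$ would move the midpoint by less than $\ell$. Hence $g\gamma(s)=\gamma(s+\ell)$, and every pair $(\gamma(s),t)$ is minimizing.

Suppose that $T$ fixes a point of $\gamma$. We may take this point to be $x$. Then $T$ also fixes $gx$, so $(x,ut)$ is minimizing for every $u\in T$, with the same segment. Therefore $ug$ translates $\gamma$ by $\ell$ as well, and $T$ fixes $\gamma$ pointwise.

Let $R$ be the orthogonal map of $\gamma'(0)^\perp$ given by $dg$ followed by parallel transport back along $\gamma$. It commutes with the representation of $T$ on this space, which is nontrivial. Taking a common complex eigenvector with nonzero $T$-weight, we see that $uR$ has eigenvalue $1$ for some $u\in T$. So there is a parallel unit normal field along $\gamma$ which is invariant under $ug$. The second variation formula produces a point which $ug$ moves by less than $\ell$, a contradiction.

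Hence the Killing field $W$ of $T$ has no zero on $\gamma$. The first variation in $t$ shows that $W\perp\gamma'$. Consider the vector bundle over $\R$ formed by the vectors along $\gamma$ which are orthogonal to $\gamma'$ and $W$. The exponential map immerses a thin tube $\Sigma$ around its zero section transversally to $W$. Give $\Sigma$ the metric which measures the component orthogonal to $W$. Locally $\Sigma$ is the base of a Riemannian submersion from an open subset of $N$. So it has positive curvature by O'Neill's formula, and the zero section is a geodesic.

The map $g$ induces an orientation preserving isometry of $\Sigma$ which translates this geodesic by $\ell$. The normal spaces of the geodesic have odd dimension $\dim N-2$, so there is a $g$-invariant parallel unit normal field. The second variation formula gives a curve in $\Sigma$ of length less than $\ell$ from some point to its image under $g$. Map this curve to $N$, and move it by a path in $T$ so that it becomes orthogonal to $W$. We obtain a curve of length less than $\ell$ from a point $y$ to $ugy$ for some $u\in T$. This is again a contradiction.
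\end{proof}

\section{Calculations with commutators}\label{G}

The first lemma moves a Heisenberg pair into the centralizer of the identity component.

\begin{lem}\label{cent}
For every $d$ there is a positive integer $m$ with the following property. Let $L$ be a compact Lie group of dimension at most $d$, let $K=L^0$, and let $Z$ be the centralizer of $K$ in $L$. If $(a,b)$ is a Heisenberg pair in $L$ whose commutator $c$ has finite order, then $Z$ contains a Heisenberg pair of elements of finite order with commutator $c^m$.
\end{lem}

\begin{proof}
Let $e$ be the order of $c$, and let $A$ be the closure of $\langle a,b\rangle$. The central elements $a^e,b^e,c$ generate a subgroup of finite index in $\langle a,b\rangle$. So $A^0$ is a central torus of $A$. We have $a^q\in A^0$ for some $q\geq1$. Dividing $a$ by a $q$-th root of $a^q$ in $A^0$ makes its order finite and does not change the commutator. We do the same with $b$. So we may assume that $G=\langle a,b\rangle$ is finite.

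The group $G$ acts on $K$ by conjugation. The group $\Aut(K)/\Inn(K)$ embeds into the product of $\GL(l,\Z)$, where $l$ is the dimension of the centre of $K$, and the symmetry group of the Dynkin diagram of $K$. By Minkowski's theorem its finite subgroups have order bounded in terms of $d$. There are finitely many possibilities for the compact connected group $\Inn(K)$. By Jordan's theorem in the form of \cite{BW65}, every finite subgroup of $\Inn(K)$ has a subgroup of bounded index which lies in a torus.

Hence there is a positive integer $\mu=\mu(d)$ and a torus $T\leq[K,K]$ such that
\[
a^\mu=ta',\qquad b^\mu=ub',\qquad t,u\in T,\quad a',b'\in Z.
\]
The elements $t$ and $u$ have finite order, because $[K,K]$ has finite centre. They commute with each other and with $Z$. So $a'$ and $b'$ have finite order, and $[a',b']=[a^\mu,b^\mu]=c^{\mu^2}$. This element lies in $Z$ and commutes with $a$ and $b$, hence it commutes with $a'$ and $b'$. Take $m=\mu^2$.
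\end{proof}

The second lemma passes from Heisenberg pairs to the whole group. Its inductive step is a variant of A. Guld's lemma which lowers the class of a nilpotent group whose lower central series ends in a small group (Section 4 of \cite{Gu19}).

\begin{lem}\label{nil}
Let $\Gamma$ be a nilpotent group of class at most $r$, all of whose subgroups are generated by $r$ elements. Let $q$ be a positive integer such that $[a,b]^q=1$ for every Heisenberg pair in $\Gamma$. Then $\Gamma$ is $q^{r^3}$-Abelian.
\end{lem}

\begin{proof}
Write $\gamma_1(\Gamma)=\Gamma$ and $\gamma_{i+1}(\Gamma)=[\gamma_i(\Gamma),\Gamma]$. Suppose that $\Gamma$ has class $j\geq2$. The central subgroup $\gamma_j(\Gamma)$ is generated by the commutators $[a,b]$ with $a\in\gamma_{j-1}(\Gamma)$ and $b\in\Gamma$. Each such pair is a Heisenberg pair. So $\gamma_j(\Gamma)$ has exponent dividing $q$, and $|\gamma_j(\Gamma)|\leq q^r$.

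Let $a_1,\dots,a_r$ generate $\gamma_{j-1}(\Gamma)$. The map
\[
\Gamma\to\gamma_j(\Gamma)^r,\qquad b\mapsto([a_1,b],\dots,[a_r,b])
\]
is a homomorphism. Its kernel has index at most $q^{r^2}$ and centralizes $\gamma_{j-1}(\Gamma)$, so it has class at most $j-1$. The hypotheses pass to subgroups, and fewer than $r$ such steps lead to an Abelian group.
\end{proof}

\section{Proof of the Main Theorems}\label{PMT}

From now on $m$ is the constant of Lemma \ref{cent} for $d=n(n+1)/2$. This number bounds the dimension of the isometry group of a manifold of dimension at most $n$.

\begin{thm}\label{pairs}
There is a positive integer $Q=Q(n)$ with the following property. Let $N$ be a closed, simply connected, nonnegatively curved manifold of dimension at most $n$, and put $X=N/\Isom(N)^0$. Assume that one of the following holds.
\begin{itemize}
\item[(i)] $\chi(X)\neq0$.
\item[(ii)] $X$ has the integral homology of a sphere.
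\item[(iii)] $N$ has positive curvature, and it has even dimension or a nonzero Killing field.
\end{itemize}
If the commutator $c$ of a Heisenberg pair in $\Isom(N)$ has finite order, then $c^Q=1$.
\end{thm}

\begin{proof}
Let $K$ and $Z$ be as in Section \ref{A}. By Lemma \ref{cent}, at the cost of a factor $m$ in $Q$, we may assume that the pair $(a,b)$ consists of elements of $Z$ of finite order.

(i) By Theorem \ref{fuj}, the lattice $H_*(X;\Z)/\text{torsion}$ has rank at most $E$. By Minkowski's theorem there is a positive integer $l=l(n)$ such that $a^l$ acts trivially on it. The Lefschetz number of $a^l$ on $X$ is then $\chi(X)\neq0$. The space $X$ is a compact absolute neighbourhood retract, so $a^l$ has a fixed point in $X$. Proposition \ref{orb}, applied to $(a^l,b)$, gives $c^{lB}=1$.

(ii) The finite nilpotent group $\langle a,b\rangle$ is the product of its Sylow subgroups. Its Sylow $p$-subgroup is generated by a Heisenberg pair whose commutator is the $p$-component $c_p$ of $c$. Lemma \ref{sph} gives $g,h$ in this subgroup such that $g$ has a fixed point in $X$ and $[g,h]=c_p^{\pm2}$. They form a Heisenberg pair in $Z$, so $c_p^{2B}=1$ by Proposition \ref{orb}. This holds for every prime $p$, hence $c^{2B}=1$.

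(iii) The isometry $a^2$ preserves the orientation. In even dimensions it has a fixed point by Weinstein's theorem. In odd dimensions $K$ contains a circle, and $a^2$ preserves a $K$-orbit by Lemma \ref{synge}. Proposition \ref{orb} gives $c^{2B}=1$.

So $Q=2mlB$ works in all cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{isom}]
Write $\widetilde M=\R^k\times N$ as in Theorem \ref{split}. In case (a) the factor $N$ has cohomogeneity at most four, so (i) or (ii) of Theorem \ref{pairs} holds by Lemma \ref{top}. In cases (b) and (c) we have $\widetilde M=N$, and (iii) holds.

Let $G\leq\Isom(M)$ be finite, and let $\Gamma$ be the group of all lifts of its elements to $\widetilde M$. It is discrete and cocompact, and it maps onto $G$. Let $\Gamma_1\leq\Gamma$ be given by Proposition \ref{marg}. A Heisenberg pair in $\Gamma_1$ projects to a Heisenberg pair in $\Isom(N)$, and the two commutators have the same finite order. This order divides $Q$ by Theorem \ref{pairs}. By Lemma \ref{nil}, $\Gamma_1$ is $Q^{r^3}$-Abelian, where $r=r(n)$. So $\Gamma$ and its quotient $G$ are $I(n)Q^{r^3}$-Abelian.

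In case (b) the group $\Gamma$ is finite, and it has an orientation preserving Abelian subgroup $A$ of index at most $2I(n)Q^{r^3}$. By Weinstein's theorem, $A$ is the union of its isotropy groups. There are at most $E$ of them by Lemma \ref{count}, so one of them has index at most $E$ in $A$. Hence $\Gamma$, and therefore $G$, has an orbit of at most $J(n)=2EI(n)Q^{r^3}$ points.
\end{proof}

\begin{rem}
The cohomogeneity entered only through Lemma \ref{top}. Whenever the compact factor $N$ satisfies (i) or (ii) of Theorem \ref{pairs}, the same proof shows that $\pi_1(M)$ and all finite subgroups of $\Isom(M)$ are $J(n)$-Abelian, whatever the dimension of $X$ is.
\end{rem}

It remains to pass from small cohomogeneity to a small stratum. The idea of restricting to a component of a fixed point set, and bounding the number of components by the curvature, is taken from \cite{Ro99} and \cite{Wi26}.

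\begin{proof}[Proof of Theorem \ref{main}]
Write $\widetilde M=\R^k\times N$, and let $K$ and $Z$ be as in Section \ref{A}. By Theorem \ref{split} we have $s(N)=s(\widetilde M)\leq4$. Choose $x\in N$ with $\dim(\nu_x)^H\leq4$, where $H=K_x^0$. Let $P$ be the component of $N^H$ through $x$. It is a closed totally geodesic submanifold, so it has nonnegative curvature. We have
\[
T_xP=(T_x(Kx))^H\oplus(\nu_x)^H.
\]
Let $\mathfrak k$ be the Lie algebra of $K$. As $H$ is compact, the equivariant surjection $\mathfrak k\to T_x(Kx)$ maps $\mathfrak k^H$ onto the first summand. So this summand is tangent to the orbit of the connected centralizer of $H$ in $K$, a group which acts isometrically on $P$. Therefore $P$, and with it $\widetilde P$, has cohomogeneity at most four. By Theorem \ref{isom}(a), finite subgroups of $\Isom(P)$ are $J$-Abelian, where $J=J(n)$.

Let $\Gamma_1\leq\pi_1(M)$ be given by Proposition \ref{marg}, and let $c$ be the commutator of a Heisenberg pair in $\Gamma_1$. Then $c$ has finite order and lies in $\{1\}\times\Isom(N)$. We regard it as an isometry of $N$. Project the pair to $\Isom(N)$ and apply Lemma \ref{cent}. We get a Heisenberg pair $(a,b)$ of elements of $Z$ of finite order with $[a,b]=c^m$.

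The elements $a$ and $b$ centralize $H$, so they permute the components of $N^H$. There are at most $E$ components by Lemma \ref{count}. Hence $a^{E!}$ and $b^{E!}$ preserve $P$, and they generate a finite group of isometries of $P$. Their $J!$-th powers commute on $P$. By \eqref{id}, the element $c^q$ with
\[
q=m\,(E!\,J!)^2
\]
is the identity on $P$. So $c^q$ is a deck transformation of $\widetilde M$ with a fixed point, and $c^q=1$.

The number $q$ depends only on $n$. By Lemma \ref{nil}, $\pi_1(M)$ is $C(n)$-Abelian with $C(n)=I(n)\,q^{r(n)^3}$.
\end{proof}

\end{document}
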